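\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spe}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\co}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\newcommand\inli{\varinjlim}
\newcommand\on{\text{ on }}
\newcommand\dk{\mathcal{DK}}
\newcommand\oo{\mathbf{1}}
\newcommand\h{\mathsf{h}}
\newcommand\mg{\mathcal{M}}
\newcommand\pp{\mathcal{P}}
\newcommand\ca{\mathcal{A}}
\newcommand\cd{\mathcal{D}}
\newcommand\ce{\mathcal{E}}
\newcommand\ct{\mathcal{T}}
\newcommand\OO{\mathcal{O}}
\newcommand\mm{\mathfrak{m}}
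\newcommand\af{\mathbb{A}}
\newcommand\gm{\mathbb{G}_m}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\rr{\mathbb{R}}

\begin{document}
\title{On integral weights of $K$-motives\\ and the optimal vanishing range\\ for negative $K$-groups with supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko and Luzgarev bounded the Chow weights of the $K$-motives $f_*(\oo_Y)$ over excellent schemes with the residue characteristics inverted. They deduced vanishing and support theorems for negative homotopy $K$-theory, and suggested that these hold for ordinary $K$-theory too.

We find the exact vanishing range for ordinary $K$-theory. Let $Z$ be a non-empty closed subset of a smooth $X$-scheme $V$. The lowest degree in which $K_*(V_Y\on Z_Y)$ is non-zero for some $d$-dimensional noetherian $X$-scheme $Y$ is $-d-\max(\nu-1,0)$, where $-\nu$ is the lowest degree of the Hochschild homology of the fibres. We also extend the support theorem to ordinary $K$-theory. Lastly, we prove the weight bounds and the test scheme criterion with integral coefficients for all noetherian schemes of finite dimension (the upper bound up to filtered colimits), using neither resolutions nor alterations.
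\end{abstract}

\tableofcontents

\section*{Introduction}

Weibel asked in \cite{Wei80} whether $K_i(Y)$ vanishes for a noetherian scheme $Y$ and $i<-\dim Y$. This was confirmed for varieties of characteristic zero in \cite{CHSW}, for homotopy $K$-theory $KH$ in \cite{Kel} (with the characteristic inverted) and \cite{KS}, and in general in \cite{KST}. There are now non-noetherian \cite{KSaT}, motivic \cite{EM,Bou} and Hodge-theoretic \cite{BPS} companions to this theorem.

Bondarko and Luzgarev refined the question in a relative direction. Let $f\colon Y\to X$ be a morphism of excellent schemes of finite dimension, $d=\dim Y$, and invert in the coefficients all primes that are not invertible on $X$. Their main result \cite[Theorem 3.3.1]{BL}, which rests on Gabber's local uniformization, says the following.
\begin{itemize}
\item[(a)] The $K$-motive $f_*(\oo_Y)$ has weights $\ge -d$. Equivalently, the group $KH_i(V_Y\on Z_Y)$ vanishes for $i<-d$ whenever $Z$ is closed in a smooth $X$-scheme $V$.
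\item[(b)] Outside a closed subset of $Y$ of dimension $<d-s$ the bound $-d$ improves to $-s$.
\item[(c)] If $Y$ has an $X$-compactification of dimension $\bar d$, then $f_*(\oo_Y)$ has weights $\le\bar d$ and $f_!(\oo_Y)$ has weights $\ge-\bar d$.
\item[(d)] In that case lower weight bounds can be checked on test schemes, which in degree $-m$ have dimension $\le\bar d-m$.
\end{itemize}
In \cite[Remark 3.3.2(4)]{BL} they suggest that the resulting properties of $KH$ are shared by $K$. The closest results in this direction concern (a) without supports. Sadhu \cite{Sad} and Stapleton \cite{Sta} treated smooth affine morphisms. Stapleton also showed that the vanishing can fail for smooth projective morphisms, and raised the problem of describing a class of morphisms for which it holds.

Our first result is the exact form of (a) for ordinary $K$-theory, with integral coefficients. Let $Z\neq\emptyset$, and let $-\nu$ be the lowest degree in which the Hochschild homology $HH_*(V_x\on Z_x/k(x))$ is non-zero for some $x\in X$. As $Y$ runs through the noetherian $X$-schemes of dimension $d$, we have
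\[
\min\{i:\ K_i(V_Y\on Z_Y)\neq0\text{ for some }Y\}=-d-\max(\nu-1,0)
\]
(Theorem \ref{tk}). So (a) holds for $K$, for a given $(V,Z)$ and all $Y$, exactly when $\nu\le1$. If one fixes $Y$ instead and varies $(V,Z)$, then there is no bound at all for any singular variety over a perfect field (Corollary \ref{creg}).

Next we carry (b) over to $K$ (Theorem \ref{tsupp}). On any noetherian scheme of finite dimension every element of $K_{-s}$ is supported in codimension $s$. Under the hypotheses of \cite{BL} one closed subset serves for all elements and all smooth affine morphisms at once. For $s\le3$ in (b) no primes need to be inverted.

Lastly, we prove (a), (c) and (d) integrally and without excellence (Theorems \ref{tlow} and \ref{tup}). Part (a) is a short step from the flattening method of Kerz and Strunk, and (d) needs some more bookkeeping. The upper bound in (c) involves higher $K$-groups, where flattening does not suffice. We reduce it to valued fields of rank one, and compute their $K$-theory from a contractible complex of norms.

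Two things are not achieved. We do not prove (b) integrally for $4\le s<d$ in positive or mixed characteristic, except element by element. Also, we do not know whether $f_*(\oo_Y)$ is compact integrally (cf.\ \cite{DHW}). Our upper bound therefore says that it is a filtered colimit of compact objects of weights $\le\bar d$. This gives weights $\le\bar d$ whenever $f_*(\oo_Y)$ is compact, as it is in \cite{BL}.

The paper is arranged as follows. In \S\ref{sprel} we fix notation and list the results that we quote. In \S\ref{slow} we bound integral weights from below. Ordinary $K$-theory and supports are the subject of \S\ref{sk}. The upper bound is proved in \S\ref{sup}, which does not depend on \S\ref{slow}--\ref{sk}.

\section{Preliminaries: notation, $K$-theory, and integral $K$-motives}\label{sprel}

In \S\ref{snot} we collect properties of $K$-theory and prove two elementary lemmas. In \S\ref{smot} we recall $K$-motives and their weights.

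\subsection{Notation and auxiliary statements}\label{snot}

Schemes are quasi-compact and separated, and smooth morphisms are of finite type. The letters $X$ and $Y$ always denote noetherian schemes of finite dimension. We write $K$ for non-connective $K$-theory and put $FK=\fib(K\to KH)$. A spectrum is \emph{$n$-connective} if its homotopy groups vanish in degrees $<n$.

A \emph{smooth pair} $(V,Z)$ over $X$ consists of a smooth $X$-scheme $V$ and a closed subset $Z\subset V$. For a theory $E$ and an $X$-scheme $W$ we put
\[
E(V\on Z)=\fib(E(V)\to E(V\setminus Z)),\qquad E^{V,Z}(W)=E(V_W\on Z_W).
\]
An \emph{abstract blow-up} is a proper morphism $W'\to W$ that is an isomorphism outside a closed subscheme $D\subset W$. We write $D'$ for the preimage of $D$, and $D_n$, $D'_n$ for the infinitesimal neighbourhoods.

\begin{pr}\label{pfacts}
The following statements are known.
\begin{enumerate}
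\item\label{ireg} $K$ and $KH$ satisfy Nisnevich descent and the projective bundle formula. They turn cofiltered limits along affine morphisms into colimits. For a regular noetherian $V$ both $K(V\on Z)$ and $KH(V\on Z)$ equal the connective spectrum $G(Z)$ \cite{TT,Wei89}. For a valuation ring, $K$ and $KH$ agree and are connective \cite{KM}.
\item\label{iexc} On associative rings $KH$ satisfies excision, so it is defined for non-unital rings. It is matrix invariant, commutes with filtered colimits, and vanishes on nilpotent rings \cite{Wei89}. The relative $K$-theory of a nilpotent ideal is $1$-connective.
\item\label{icdh} For an abstract blow-up of noetherian $X$-schemes consider the maps
\[
\fib(E(W)\to E(W'))\to\fib(E(D_n)\to E(D'_n)).
\]
They are equivalences for $E=KH^{V,Z}$ \cite{Cis}. As $n$ varies they induce isomorphisms of pro-homotopy groups for $E=K^{V,Z}$ \cite[Theorem A]{KST}, and hence for $E=FK^{V,Z}$.
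\item\label{iloc} For a ring $A$ and a subring $\Lambda\subset\q$ we have $FK(A)\otimes\Lambda\simeq FK(A\otimes\Lambda)$. This follows from the same property of the groups $N^nK_*$; see \cite[\S5]{Wei81} and \cite[9.12]{TT}.
\end{enumerate}
\end{pr}

The next lemma is a consequence of the fundamental theorem of $K$-theory. It says that a uniform lower bound forces homotopy invariance.

\begin{lem}\label{lbass}
Let $(Y_\alpha)$ be a cofiltered system of $Y$-schemes. Consider a class of smooth pairs over $Y$ that contains $(V\times\af^1,Z\times\af^1)$ and $(V\times\af^1,Z\times0)$ whenever it contains $(V,Z)$. Assume that for some $c\in\z$ the spectrum $\inli K^{V,Z}(Y_\alpha)$ is $c$-connective for all pairs in the class. Then $\inli FK^{V,Z}(Y_\alpha)=0$ for all of them.
\end{lem}
\begin{proof}
Fix $(V,Z)$, and put $E(T)=\inli K^{V\times T,Z\times T}(Y_\alpha)$ for $T$ smooth over $\z$. Write $E(T\times\af^1)=E(T)\oplus NE(T)$. Zariski descent and the projective bundle formula give
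\begin{align*}
E(T\times\af^1\on T\times0)&\simeq\fib\bigl(E(T\times\mathbb P^1)\to E(T\times(\mathbb P^1\setminus0))\bigr)\\
&\simeq E(T)\oplus NE(T)[-1].
\end{align*}
By iteration, $N^nE(T)[-n]$ is a summand of $E(T\times\af^n\on T\times0)$. So $N^nE(\af^m)$ is $(c+n)$-connective for all $m$.

The multiplication map $\af^n\to\af^1$ has a section and sends the coordinate hyperplanes to $0$. Hence it embeds $\pi_jNE(\af^m)$ into $\pi_jN^nE(\af^m)$. As $n$ is arbitrary, $NE(\af^m)=0$ for all $m$. Thus the simplicial spectrum $E(\Delta^\bullet)$ is constant, and its realization is $\inli KH^{V,Z}(Y_\alpha)$.
\end{proof}

Let $Y^{\le s}$ be the set of points $y\in Y$ with $\dim\OO_{Y,y}\le s$, and let $\bar y$ denote the closure of $y$.

\begin{lem}\label{lcon}
\begin{enumerate}
\item\label{iclass} Let $G$ be a Zariski sheaf of spectra on $Y$, and put $G_y=\inli_{U\ni y}G(U\on\bar y)$. If $\pi_iG_y=0$ for all $y\in Y^{\le s}$, then every $\gamma\in\pi_iG(Y)$ vanishes on an open set containing $Y^{\le s}$.
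\item\label{istrat} Let $T\subset Y$ be closed, and let $\Sigma\subset T$ be stable under generization in $T$. Choose an open neighbourhood $U_\xi\subset Y$ of each $\xi\in\Sigma$. Then there are $\xi_1,\dots,\xi_l\in\Sigma$ and affine open sets $U_j$ covering $\Sigma$, with $\xi_j\in U_j\subset U_{\xi_j}$, such that
\[
(T\cap U_j)\setminus(U_1\cup\dots\cup U_{j-1})=\bar\xi_j\cap U_j .
\]
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $U$ be a maximal open set on which $\gamma$ vanishes, and lift $\gamma$ to $\pi_iG(Y\on T)$, where $T=Y\setminus U$. If $T$ meets $Y^{\le s}$, then a generic point $y$ of $T$ lies in $Y^{\le s}$. The lift vanishes on a neighbourhood $U_y$ of $y$. Since $G(U\cup U_y\on T)=G(U_y\on T)$, the element $\gamma$ vanishes on $U\cup U_y$. This contradicts the choice of $U$.

2. If $T\setminus(U_1\cup\dots\cup U_{j-1})$ meets $\Sigma$, then one of its generic points $\xi_j$ lies in $\Sigma$. Choose $U_j$ missing the other components. The process stops because $Y$ is noetherian.
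\end{proof}

\subsection{On integral $K$-motives and their weights}\label{smot}

Let $\dk(X)$ be the stable $\infty$-category of $KGL$-modules over $X$. Its homotopy category is called $\dk_\z(X)$ in \cite{BL}. By \cite[Proposition 3.2]{Hoy20}, its objects are the $\af^1$-invariant Nisnevich sheaves of $KH$-modules on smooth $X$-schemes that satisfy the projective bundle formula. Limits and colimits are computed sectionwise.

For any $X$-scheme $W$ let $\h(W)\in\dk(X)$ be the sheaf $V\mapsto KH(V_W)$. Thus $\h(Y)=f_*(\oo_Y)$ for $f\colon Y\to X$. The functor $\h$ inherits descent, excision and continuity from $KH$. We write $\h(A)$ for $\h(\spe A)$. Similarly, a morphism $\spe\OO\to X$ and a small $\OO$-linear category $\ce$ give an object $\h(\ce)$, whose value on $V$ is $KH(\ce\otimes_\OO A)$ when $V_\OO=\spe A$ (cf.\ \cite{BRTV}).

For $p\colon P\to X$ of finite type put $\mg(P)=p_!(\oo_P)$. We use the following facts from \cite[\S1.2]{BL}. The object $\mg(P)$ is compact, and equals $\h(P)$ if $p$ is proper. It is a successive extension of the $\mg(P_j)$ for any stratification $(P_j)$ of $P$. For a smooth pair over $X$ we have
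\begin{equation}\label{ehom}
\Hom(\mg(Z)[i],\h(W))=KH_i^{V,Z}(W).
\end{equation}

The \emph{envelope} of a class of objects is the smallest class that contains it and $0$, and is closed under extensions and retracts. Let $\pp_{\le n}$ be the envelope of all $\mg(P)[m]$ with $m\le n$. An object has \emph{weights $\ge n$} if it receives no non-zero morphisms from $\pp_{\le n-1}$. By \cite{Pau} this defines a weight structure, in which the objects of $\pp_{\le n}$ have weights $\le n$. It is the definition of \cite{BL} with no primes inverted (cf.\ \cite{BK}).

Every $P$ is stratified by closed subschemes of smooth $X$-schemes. So by \eqref{ehom}, $\h(W)$ has weights $\ge n$ if and only if $KH^{V,Z}(W)$ is $n$-connective for all smooth pairs over $X$. The same test applies to cones and colimits of such objects.

\section{Bounding integral weights from below}\label{slow}

In \S\ref{sblow} we show that $K$-theory with supports becomes connective and homotopy invariant in the limit over blow-ups. In \S\ref{stest} we deduce the lower weight bounds and the test scheme criterion.

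\subsection{On killing classes by blow-ups}\label{sblow}

For an open $U\subset Y$ let $\Bl(Y,U)$ consist of the blow-ups of $Y$ along closed subschemes with support $Y\setminus U$. For a reduced $Y$ let $\Bl(Y)$ be the union of these over all dense $U$. Both systems are cofiltered and closed under composition, and their members have dimension $\le\dim Y$.

The first assertion below is essentially due to Kerz and Strunk \cite{KS}, \cite[Proposition 7]{Ker}. For $V=Y$, versions of the second are in \cite{KST,Dah}. We give a proof in the generality that we need.

\begin{pr}\label{pkill}
Let $(V,Z)$ be a smooth pair over $Y$. Assume that either
\begin{enumerate}
\item\label{iadm} $Z\cap V_U=\emptyset$ and $Y'$ runs through $\Bl(Y,U)$, or
\item\label{iall} $Y$ is reduced and $Y'$ runs through $\Bl(Y)$.
\end{enumerate}
Then $\inli K^{V,Z}(Y')$ is connective and $\inli FK^{V,Z}(Y')=0$.
\end{pr}
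\begin{proof}
By Lemma \ref{lbass} it suffices to prove connectivity.

\emph{Case \ref{iadm}.} Localization sequences and noetherian induction on $Z$ reduce us to an affine $V$. Let $\gamma\in K_{-n}^{V,Z}(Y')$ with $n>0$, and replace $Y$ by $Y'$. Now $V$ has an ample line bundle, and $Y\setminus U$ is the support of an effective Cartier divisor $D$.

Put $W=V\times\af^n$ and $W^\circ=V\times\gm^n$. By \cite[\S\S6--7]{TT}, $K_{-n}(V\on Z)$ is naturally a quotient of $K_0(W^\circ\on Z\times\gm^n)$, and the image of $K_0(W\on Z\times\af^n)$ in this quotient is zero. Represent $\gamma$ by a bounded complex $\ce^\bullet$ of vector bundles on $W^\circ$ that is acyclic outside $Z\times\gm^n$.

Call a coherent sheaf on $W$ or $W^\circ$ \emph{good} if it vanishes over $U$ and is the cokernel of an injection of $Y$-flat coherent sheaves. A good sheaf is perfect, because $W$ is smooth over $Y$. The injection stays injective over any $Y'\in\Bl(Y,U)$, since flat sheaves have no $D$-torsion. So the derived pullback of a good sheaf to $Y'$ is its ordinary pullback, and is good.

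Any coherent sheaf that vanishes over $U$ becomes good over some $Y'$. Indeed, write it as $\mathcal G/\mathcal N$ with $\mathcal G$ a vector bundle. By \cite[Th\'eor\`eme I.5.2.2]{RG}, the strict transform of $\mathcal N$ is flat over some $Y'$. This strict transform is the image of the pullback of $\mathcal N$ in the pullback of $\mathcal G$.

The images of the differentials of $\ce^\bullet$ are flat over $U$. By the same theorem we may assume, after a blow-up, that they are flat over $Y$. Then the kernels are flat too, so the cohomology sheaves $\mathcal H^j$ are good, and $[\ce^\bullet]=\sum(-1)^j[\mathcal H^j]$. Extend the $\mathcal H^j$ to coherent sheaves on $W$ supported on $Z\times\af^n$, and blow up until the extensions are good. Now $[\ce^\bullet]$ comes from $K_0(W\on Z\times\af^n)$, so $\gamma$ has become zero.

\emph{Case \ref{iall}.} Let $\gamma\in K_i^{V,Z}(Y')$ with $i<0$. The generic fibres of $V_{Y'}\to Y'$ are regular, so $\gamma$ vanishes over a dense open $U\subset Y'$. Hence it comes from $K_i(V_{Y'}\on Z_{Y'}\setminus V_U)$, and Case \ref{iadm} applies.
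\end{proof}

\subsection{An application to weight bounds and test schemes}\label{stest}

For $s\ge0$ let $\ct^s_d\subset\pp_{\le-s}$ be the envelope of the objects $\h(P)[-m]$, where $P$ is proper over $X$, $m\ge s$ and $\dim P\le d-m$. Note that $\ct_d^s=0$ for $s>d$.

\begin{pr}\label{pfact}
Let $W$ be open in a proper $X$-scheme $\overline W$ of dimension $\le d$, and let $s\ge0$. Then every morphism $Q\to\h(W)$ with $Q\in\pp_{\le-s}$ factors through an object of $\ct_d^s$.
\end{pr}
\begin{proof}
First, the class of targets with this property is closed under extensions. Let $M'\to M\to M''$ be a fibre sequence whose outer terms are in the class. Given $Q\to M$, factor $Q\to M''$ through some $T''\in\ct_d^s$. The fibre $Q'$ of $Q\to T''$ lies in $\pp_{\le-s}$, so the induced morphism $Q'\to M'$ factors through some $T'\in\ct_d^s$. Then $Q\to M$ factors through the pushout $Q\sqcup_{Q'}T'$, which is an extension of $T''$ by $T'$.

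Let $W=\overline W$. We use induction on $d$, starting from the empty scheme. For $s=0$ the object $\h(W)$ itself lies in $\ct_d^0$. Let $s\ge1$; we may assume that $W$ is reduced. By Proposition \ref{pkill}(\ref{iall}), $\inli_{\Bl(W)}\h(W')$ has weights $\ge0$. As $Q$ is compact, the composite $Q\to\h(W')$ is zero for some $W'$. So our morphism factors through
\[
\fib(\h(W)\to\h(W'))\simeq\fib(\h(D)\to\h(D')),
\]
where $D$ and $D'$ have dimension $\le d-1$. This object is an extension of $\h(D)$ by $\h(D')[-1]$. The inductive hypothesis applies to both, since $\ct^s_{d-1}\subset\ct_d^s=\ct_{d-1}^{s-1}[-1]$.

In general, let $\overline W{}'$ run through $\Bl(\overline W,W)$. By Proposition \ref{pkill}(\ref{iadm}), the cone of $\inli\h(\overline W{}')\to\h(W)$ has weights $\ge1$. Hence $Q\to\h(W)$ lifts to some $\h(\overline W{}')$, and the proper case applies.
\end{proof}

\begin{theo}\label{tlow}
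Let $f\colon Y\to X$ be a morphism of noetherian schemes of finite dimension, and let $d=\dim Y$. The following holds with integral coefficients.

I. The object $f_*(\oo_Y)$ has weights $\ge-d$. That is, $KH_i^{V,Z}(Y)=0$ for $i<-d$ and all smooth pairs over $X$.

II. Let $f$ be of finite type, and let $\bar d$ be the dimension of a proper $X$-scheme $\overline Y$ that contains $Y$ as a dense open subscheme.
\begin{enumerate}
\item The object $f_!(\oo_Y)$ has weights $\ge-\bar d$.
\item Let $r\ge0$. Then $f_*(\oo_Y)$ has weights $\ge-r$ if and only if
\[
\Hom(\mg(P)[-m],f_*(\oo_Y))=0
\]
for $r<m\le d$ and all integral affine $P$ of finite type over $X$ with $\dim P\le\bar d-m$. If $X$ is excellent, it suffices to take $P$ regular.
\end{enumerate}
\end{theo}
\begin{proof}
I. Apply Proposition \ref{pfact} over the base $Y$, with $W=Y$ and $s=d+1$. This gives the vanishing for all smooth pairs over $Y$, in particular for those coming from $X$.

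II.1. The object $f_!(\oo_Y)$ is the fibre of $\h(\overline Y)\to\h(\overline Y\setminus Y)$, and $\dim(\overline Y\setminus Y)<\bar d$. So the claim follows from I.

II.2. Necessity is clear. Conversely, the vanishing also holds for $m>d$, by I. Stratifying proper $X$-schemes, we see that there are no non-zero morphisms from $\ct_{\bar d}^{r+1}$ to $\h(Y)$. By Proposition \ref{pfact} there are none from $\pp_{\le-r-1}$ either.
\end{proof}

\section{The ordinary $K$-theory of smooth pairs}\label{sk}

In \S\ref{snil} we estimate the effect of a nilpotent thickening of the base by Hochschild homology. This leads to the optimal vanishing theorem in \S\ref{sopt}. Supports are studied in \S\ref{ssupp}.

\subsection{On Hochschild levels and nilpotent thickenings}\label{snil}

For a smooth pair over $\spe A$ let $HH(V\on Z/A)$ be the fibre of $HH(V/A)\to HH((V\setminus Z)/A)$. This complex of $A$-modules commutes with derived base change.

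\begin{defi}
The \emph{level} of a smooth pair over $X$ is
\[
\nu(V,Z)=\sup\{n:\ HH_{-n}(V_x\on Z_x/k(x))\ne0\text{ for some }x\in X\}.
\]
We put $e(V,Z)=\max(\nu(V,Z)-1,0)$.
\end{defi}

The level does not increase under base change. By the Hochschild--Kostant--Rosenberg spectral sequence, it is at most the largest $q-j$ such that $H^q_{Z_x}(V_x,\Omega^j_{V_x/k(x)})\neq0$ for some $x$. In characteristic zero it equals this number. In particular, it is at most the relative dimension of $V$.

\begin{lem}\label{lnil}
Let $(V,Z)$ be a smooth pair over $\spe A$, and assume that $H=HH(V\on Z/A)$ is $n$-connective. Let $I$ be a square-zero ideal in a commutative $A$-algebra $B$. Then the fibre of $K^{V,Z}(B)\to K^{V,Z}(B/I)$ is $(n+1)$-connective. For $B=A[\epsilon]/(\epsilon^2)$ and $I=(\epsilon)$ its homotopy group in degree $n+1$ is $\pi_nH$.
\end{lem}
\begin{proof}
Choose a finite affine open cover of $V\setminus Z$ and extend it to one of $V$. For a Zariski sheaf $E$ this expresses $E(V\on Z)$ as a finite limit $\Gamma E(R)$ of values on affine open sets $\spe R\subset V$. We apply $\Gamma$ to other functors of $R$ as well.

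Put $T=\Gamma\,THH(R)$. This is a bounded below $THH(A)$-module, and $T\otimes_{THH(A)}A=H$. The ring $THH(A)$ is connective with $\pi_0=A$. Hence $T$ is $n$-connective and $\pi_nT=\pi_nH$.

Suppose first that $B=P\oplus I$ is a split extension of $A$-algebras. We use the theorem of Lindenstrauss and McCarthy \cite{LM}, together with \cite{DM}. It says that for a ring $S$ and a bimodule $M$, the relative $K$-theory of $S\oplus M\to S$ is the limit of a natural tower with layers
\[
THH(S;(M[1])^{\otimes_Sm})_{hC_m},\qquad m\ge1,
\]
where the tensor powers are derived. Take $S=R\otimes_AP$ and $M=R\otimes_AI$. Since $R$ is flat over $A$,
\[
THH(S;M^{\otimes_Sm})\simeq THH(R)\otimes_{THH(A)}THH(P;I^{\otimes_Pm}).
\]
After applying $\Gamma$, the $m$th layer becomes the homotopy orbit spectrum of $T\otimes_{THH(A)}THH(P;I^{\otimes_Pm})[m]$. It is therefore $(n+m)$-connective. So the limit is $(n+1)$-connective, and its $\pi_{n+1}$ is that of the first layer. For the dual numbers the first layer is $T[1]$.

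In general, choose a simplicial resolution $P_\bullet\to B/I$ by polynomial $A$-algebras, and put $B_\bullet=B\times_{B/I}P_\bullet$. Each $B_q\to P_q$ is a split extension by $I$, and $R\otimes_AB_\bullet\to R\otimes_AB$ is a weak equivalence. The relative $K$-theory of a square-zero extension of simplicial rings can be computed degreewise \cite[\S3.1.4]{DGM}. Hence our fibre is a geometric realization of $(n+1)$-connective spectra.
\end{proof}

\begin{coro}\label{cnil}
Let $(V,Z)$ be a smooth pair over $Y$ of level $\le\nu$, and let $\dim Y\le d$. Then the fibre of $K^{V,Z}(Y)\to K^{V,Z}(Y_{red})$ is $(1-d-\nu)$-connective.
\end{coro}
\begin{proof}
By Lemma \ref{lcon}(\ref{iclass}) with $s=d$ we may assume that $Y=\spe A$, where $(A,\mm)$ is local, and that $Z$ lies in the closed fibre. The complex $H=HH(V\on Z/A)$ is then supported at $\mm$, so $H\simeq H\otimes^L_AR\Gamma_\mm(A)$. The cohomology of $R\Gamma_\mm(A)$ lies in degrees $0,\dots,d$ and consists of filtered unions of modules of finite length. Since $H\otimes_A^LA/\mm$ is $(-\nu)$-connective, $H$ is $(-d-\nu)$-connective. Now write $A\to A_{red}$ as a composite of square-zero extensions and apply Lemma \ref{lnil}.
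\end{proof}

\subsection{The optimal vanishing range}\label{sopt}

\begin{theo}\label{tk}
Let $(V,Z)$ be a smooth pair over $X$, let $e=e(V,Z)$, and let $d\ge0$.

I. Let $Y$ be a noetherian $X$-scheme of dimension $\le d$.
\begin{enumerate}
\item For any integer $\nu\ge\nu(V,Z)$ the spectrum $FK^{V,Z}(Y)$ is $(1-d-\nu)$-connective.
\item $K_i(V_Y\on Z_Y)=0$ for $i<-d-e$.
\end{enumerate}

II. If $Z\ne\emptyset$, then $K_{-d-e}(V_Y\on Z_Y)\neq0$ for some $d$-dimensional $Y$ of finite type over a residue field of $X$.
\end{theo}
\begin{proof}
I.1. We use induction on $d$, starting from the empty scheme. By Corollary \ref{cnil} and the nil-invariance of $KH$, we may assume that $Y$ is reduced. Let $\gamma\in\pi_iFK^{V,Z}(Y)$ with $i<1-d-\nu$. By Proposition \ref{pkill}(\ref{iall}) it vanishes over some $Y'\in\Bl(Y)$. So it comes from $\pi_i$ of the fibre of $FK^{V,Z}(Y)\to FK^{V,Z}(Y')$. By Proposition \ref{pfacts}(\ref{icdh}) this group is isomorphic to the pro-group
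\[
\bigl\{\pi_i\fib\bigl(FK^{V,Z}(D_n)\to FK^{V,Z}(D'_n)\bigr)\bigr\}_n .
\]
The schemes $D_n$ and $D'_n$ have dimension $\le d-1$, so both spectra are $(2-d-\nu)$-connective. Hence the pro-group is zero.

I.2. Combine I.1 for $\nu=e+1$ with Theorem \ref{tlow}(I).

II. Suppose that $\nu=\nu(V,Z)\ge2$. Let the level be attained at $x$, put $k=k(x)$, and let $C$ be an elliptic curve over $k$. The lowest Hochschild homology of $C$ is $HH_{-1}=H^1(C,\OO_C)$. By the K\"unneth formula, the lowest non-zero Hochschild homology of the pair $(V_x\times C^d,Z_x\times C^d)$ lies in degree $-d-\nu$. Take $Y=C^d\times\spe k[\epsilon]/(\epsilon^2)$. By Lemma \ref{lnil}, that group is a summand of $K^{V,Z}_{1-d-\nu}(Y)$.

Suppose now that $\nu(V,Z)\le1$. Choose $x$ with $Z_x\ne\emptyset$. Let $T$ be the triangle $uv(1-u-v)=0$ in $\af^2_{k(x)}$, and take $Y=T^d$. Descent for closed covers and homotopy invariance give $KH(-\times T)\simeq KH\oplus KH[-1]$. Hence $G_0(Z_x)\ne0$ is a summand of $KH_{-d}^{V,Z}(Y)$. By I.1 for $\nu=1$, the group $K_{-d}^{V,Z}(Y)$ maps onto the latter.
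\end{proof}

\begin{coro}\label{creg}
The following conditions on $Y$ are equivalent.
\begin{enumerate}
\item $K_i(V\on Z)=0$ for $i<-\dim Y$ and all smooth pairs over $Y$.
\item There is a $c\in\z$ such that $K(V)$ is $c$-connective for all smooth $V/Y$.
\item $K(V)\simeq KH(V)$ for all smooth $V/Y$.
\end{enumerate}
If $Y$ is of finite type over a perfect field, they hold if and only if $Y$ is regular.
\end{coro}
\begin{proof}
Clearly 1 implies 2. Lemma \ref{lbass}, for the constant system, shows that 2 implies 3. Theorem \ref{tlow}(I) shows that 3 implies 1. Condition 3 holds for regular schemes, and it makes the affine open subsets of $Y$ $K_j$-regular for all $j$. Over a perfect field this forces regularity, by the solution of Vorst's conjecture \cite{CHW,KST21}.
\end{proof}

\begin{rema}
1. The level is at most $1$ if $V$ and $V'=V\setminus Z$ have affine fibres, or if $V$ is a relative curve. In these cases $K_i(V_Y)=0$ for $i<-d$, and $K_{-d}(V_Y)\to K_{-d}(V'_Y)$ is onto. This is \cite[Theorem 3.3.1(II.1)]{BL} for integral ordinary $K$-theory.

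2. For $Z=V$ the theorem describes all smooth morphisms for which the vanishing of \cite{Sad,Sta} holds after every base change. A smooth proper morphism in characteristic zero is among them exactly when the Hodge numbers $h^{j,q}$ of its fibres vanish for $q-j\ge2$. So Severi--Brauer schemes and families of cubic threefolds qualify, whereas families of abelian surfaces do not.
\end{rema}

\subsection{On the supports of negative $K$-groups}\label{ssupp}

Note that the complement of an open set containing $Y^{\le s}$ has dimension less than $\dim Y-s$.

\begin{theo}\label{tsupp}
Let $s\ge0$.

I. Let $(V,Z)$ be a smooth pair over $Y$. Every element of $KH_i(V\on Z)$ with $i<-s$, and every element of $K_i(V\on Z)$ with $i<-s-e(V,Z)$, vanishes over an open set containing $Y^{\le s}$.

II. Let $Y$ be excellent, and let $\Lambda\subset\q$ be a subring. Assume either that $s\le3$, or that each prime is invertible in $\Lambda$ or on $Y$. Then there is an open $U\supset Y^{\le s}$ with the following properties.
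\begin{enumerate}
\item $KH_i(V\on Z)\otimes\Lambda=0$ for $i<-s$ and all smooth pairs over $U$.
\item If $V\to U$ is a smooth affine morphism, then $K_i(V)\otimes\Lambda\to KH_i(V)\otimes\Lambda$ is bijective for $i\le-s$.
\end{enumerate}
Hence $K_i(V)\otimes\Lambda=0$ for such $V$ and $i<-s$; this includes $V=U$. Moreover, $K_{-s}(V)\otimes\Lambda$ maps onto $K_{-s}(V')\otimes\Lambda$ for any open $V'\subset V$ that is affine over $U$.
\end{theo}
\begin{proof}
I. For $y\in Y^{\le s}$ the pair $(V_{\OO_{Y,y}},Z_y)$ over $\spe\OO_{Y,y}$ has level $\le\nu(V,Z)$. Apply Theorems \ref{tlow}(I) and \ref{tk}(I.2) to it, and use Lemma \ref{lcon}(\ref{iclass}).

II. Let $\xi\in Y^{\le s}$ and $t=\dim\OO_{Y,\xi}$. We write ``on $\bar\xi$'' for support in the preimage of $\bar\xi$. We claim that $\xi$ has an affine neighbourhood $U_\xi$ with two properties.
\begin{itemize}
\item[(A)] $KH(V\on Z)\otimes\Lambda$ is $(-t)$-connective for all smooth pairs over $U_\xi$.
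\item[(B)] $FK(V\on\bar\xi)\otimes\Lambda$ is $(1-t)$-connective for every affine noetherian scheme $V$ with a smooth morphism $V_{red}\to(U_\xi)_{red}$.
\end{itemize}
Both persist when $U_\xi$ is shrunk. By localization sequences, a bound as in (A) passes from open subsets of the base to their union.

Granting the claim, apply Lemma \ref{lcon}(\ref{istrat}) to $T=Y$ and $\Sigma=Y^{\le s}$, and put $U=\bigcup U_j$. Property 1 follows from (A). For $V$ smooth and affine over $U$, the spectrum $FK(V)$ is a successive extension of the $FK(V_{U_j}\on\bar\xi_j)$. So (B) makes $FK(V)\otimes\Lambda$ $(1-s)$-connective, which gives property 2.

\emph{Step 1. The claim holds for $\Lambda=\z$ if $t\le3$ or if $Y$ is a $\q$-scheme.} We use induction on $t$. Shrink $Y$ to an affine scheme in which $\bar\xi$ is the zero set of $t$ functions. For $V$ as in (B), the fibre of $FK(V\on\bar\xi)\to FK(V_{red}\on\bar\xi)$ is then the total fibre of a $t$-cube of $1$-connective spectra. So it is $(1-t)$-connective, and we may assume that $Y$ is reduced and $V$ is smooth over $Y$.

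The scheme $\spe\OO_{Y,\xi}$ has a resolution of singularities, by \cite{CP} or \cite{Tem}. After shrinking $Y$, it extends to an abstract blow-up $Y'\to Y$. The singular locus of $Y'$ is closed and misses the fibre over $\xi$, so we may assume that $Y'$ is regular. Let $W$ be $D$ or $D'$. The local rings of $W$ at points of the fibre $W_\xi$ have dimension $\le t-1$, so the claim holds at these points.

Apply Lemma \ref{lcon}(\ref{istrat}) on $W$, with $\Sigma=W_\xi$ and $T$ the preimage of $\bar\xi$. We obtain points $\eta_j$ and affine open sets $W_j$ satisfying (A) and (B). As $W$ is proper over $Y$, we can shrink $Y$ to an affine scheme over which the $W_j$ cover $W$.

Now $KH^{V,Z}(W)$ is $(1-t)$-connective and $KH^{V,Z}(Y')$ is connective. So (A) follows from Proposition \ref{pfacts}(\ref{icdh}). For (B), let $V$ be affine, and let $\widetilde W$ be any of the $D_n$ or $D'_n$. The part of $V_{\widetilde W}$ over $W_j$ is affine, and its reduction is smooth over $(W_j)_{red}$. The spectrum $FK(V_{\widetilde W}\on\bar\xi)$ is a successive extension of the $FK$-spectra of these parts with supports on the $\bar\eta_j$. Hence it is $(2-t)$-connective. Since $FK(V_{Y'}\on\bar\xi)=0$, Proposition \ref{pfacts}(\ref{icdh}) gives (B).

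\emph{Step 2. The claim holds if each prime is invertible in $\Lambda$ or on $Y$.} By Proposition \ref{pfacts}(\ref{iloc}) we have $FK(V\on\bar\xi)\otimes\Lambda\simeq FK(V_\q\on\bar\xi)$. This is zero if $\xi$ has positive characteristic. Otherwise (B) follows from Step 1 for $Y_\q$.

For (A) we work with the $\Lambda$-linear motives of \cite{BL}. By Theorem 2.1.2 there, we have a triangle $L\to\oo_Y\to R$ of compact objects, with $L$ of weights $\le-t-1$ and $R$ of weights $\ge-t$. The unit object over $\spe\OO_{Y,\xi}$ has weights $\ge-t$, so the first arrow vanishes over this scheme. By continuity \cite[Theorem 1.2.1]{BL} it vanishes over a neighbourhood of $\xi$. There the unit object is a retract of $R$, which gives (A).
\end{proof}

\begin{rema}
1. For excellent schemes of dimension $\le4$, part II and Theorem \ref{tlow}(I) give \cite[Theorem 3.3.1(I.2)]{BL} integrally in all degrees. We do not know whether part II holds for $\Lambda=\z$ and all $s$.

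2. Excellence cannot be dropped from part II. Hochster's construction \cite{Hoc} gives a one-dimensional noetherian domain over $\mathbb C$ with infinitely many maximal ideals, whose localizations at them are local rings of split nodes on irreducible curves. For each non-empty open $U$ in its spectrum, $K_{-1}(U)=\bigoplus_{y\in U}K_{-1}(\OO_y)$ is free of infinite rank.
\end{rema}

\section{Bounding integral weights from above using valuations}\label{sup}

In \S\ref{sind} we show that being a filtered colimit of objects of a suitable envelope can be checked on stalks. In \S\ref{sval} we describe the motive of a valued field of rank one. The two results are combined in \S\ref{sfin}.

\subsection{On ind-envelopes}\label{sind}

Let $\ca$ be a class of compact objects of $\dk(X)$ that contains $0$ and is closed under extensions and under $[-1]$. Write $\widehat\ca$ for the class of filtered colimits of objects of $\ca$. The following criterion is a variant of the one in \cite{BS}.

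\begin{lem}\label{lind}
The following conditions on $M\in\dk(X)$ are equivalent.
\begin{enumerate}
\item $M\in\widehat\ca$.
\item $\pi_{\ge0}\Phi(M)=0$ for every colimit-preserving functor $\Phi$ from $\dk(X)$ to spectra such that $\pi_{\ge0}\Phi(A)=0$ for all $A\in\ca$.
\item Every morphism from a compact object to $M$ factors through $\ca$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly 1 implies 2. If 3 holds, the objects of $\ca$ are cofinal in the filtered category of compact objects over $M$, which gives 1.

Assume 2, and let $Q$ be compact. The category of morphisms $Q\to A$ with $A\in\ca$ has finite limits, so it is cofiltered. The functor
\[
\Phi(N)=\inli_{Q\to A}\operatorname{map}(\fib(Q\to A),N)
\]
preserves colimits. Take a morphism $g\colon Q'=\fib(Q\to A)\to A'$ with $A'\in\ca$. The pushout $A''=Q\sqcup_{Q'}A'$ is an extension of $A$ by $A'$, and $g$ vanishes on $\fib(Q\to A'')=\fib(g)$. Thus $\pi_0\Phi$ vanishes on $\ca$, and so does $\pi_{\ge0}\Phi$, because $\ca[-1]\subset\ca$. Hence $\pi_0\Phi(M)=0$. So any morphism $Q\to M$ vanishes on some $\fib(Q\to A)$, and therefore factors through $A$.
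\end{proof}

\begin{coro}\label{cind}
The class $\widehat\ca$ is closed under extensions, finite limits and filtered colimits. If all stalks of a $\dk(X)$-valued sheaf on a spectral space of finite Krull dimension lie in $\widehat\ca$, then so does its object of global sections.
\end{coro}
\begin{proof}
The first claim is clear from condition 2. A sheaf on a spectral space is a functor on quasi-compact open sets with the Mayer--Vietoris property. So each $\Phi$ as in condition 2 turns our sheaf into a sheaf of spectra, whose stalks have $\pi_{\ge0}=0$. Sheaves on such a space are hypercomplete \cite[Theorem 3.12]{CM}. Hence the global sections have $\pi_{\ge0}=0$.
\end{proof}

\subsection{On the motive of a valued field of rank one}\label{sval}

Let $F$ be a field with a non-trivial non-archimedean absolute value. Let $\OO$, $\mm$ and $k$ be its valuation ring, maximal ideal and residue field, and let $\Gamma=|F^\times|\subset\rr_{>0}$. We need a substitute for Quillen's d\'evissage when $\Gamma$ is dense. For related results with finite coefficients see \cite{AMM,Fel}. Our argument uses the norms of Goldman and Iwahori \cite{GI}, arranged like the common basis complex of Rognes \cite{Rog}.

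A basis $e$ of an $n$-dimensional $F$-space $W$ \emph{splits} a norm if $\|\sum a_je_j\|=\max|a_j|\,\|e_j\|$. The norms split by $e$ form an \emph{apartment} $A_e$. We identify it with $\rr^n$ by the coordinates $x_j=\log\|e_j\|$. Let $\mathcal B(W)$ be the simplicial set whose $q$-simplices are the $(q+1)$-tuples of norms lying in a common apartment.

\begin{lem}\label{lbuild}
$\mathcal B(W)$ is contractible.
\end{lem}
\begin{proof}
\emph{(i) $A_e\cap A_f$ is closed and convex in $A_e$.} For a norm in $A_e$ and any vectors $w_1,\dots,w_n$ we have
\[
|\textstyle\det_e(w_1,\dots,w_n)|\prod_j\|e_j\|\le\prod_i\|w_i\|.
\]
If $f$ splits the norm, then by symmetry equality holds for $w=f$. Conversely, assume this equality. Replacing $f_i$ by $v=\sum a_jf_j$ in the inequality gives $|a_i|\,\|f_i\|\le\|v\|$, so $f$ splits the norm. Thus, if $f_i=\sum c_{ij}e_j$, the intersection is given by the closed convex condition
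\[
\textstyle\sum_i\max_j(\log|c_{ij}|+x_j)\le\log|\det c|+\sum_jx_j .
\]

\emph{(ii) There is a finite set of bases such that any $\alpha\in A_e$ and $\beta\in A_f$ are both split by one of them.} Write $e_i=\sum b_{ij}f_j$, and choose $(i,j)$ maximizing $\lambda=|b_{ij}|\beta(f_j)/\alpha(e_i)$. Then $\beta\le\lambda\alpha$, and $\beta(e_i)=|b_{ij}|\beta(f_j)=\lambda\alpha(e_i)$. Let $W'$ be spanned by the $f_l$ with $l\ne j$. For $w\in ae_i+W'$ the $f_j$-coordinate of $w$ is $ab_{ij}$, so
\[
\lambda\alpha(w)\ge\beta(w)\ge\beta(ae_i)=\lambda\alpha(ae_i).
\]
Hence $W=Fe_i\oplus W'$ is an orthogonal sum for both norms. On $W'$, the norm $\beta$ is split by the $f_l$ with $l\ne j$, and $\alpha$ is split by the projections of the $e_l$ with $l\ne i$. These two bases depend only on $(i,j)$. Now use induction on $n$.

\emph{(iii)} For a set $S$ let $E(S)$ be the simplicial set of all tuples in $S$. It is contractible if $S\neq\emptyset$, and $E(S)\cap E(S')=E(S\cap S')$. So a finite union $\bigcup E(S_j)$ is weakly equivalent to the nerve of the family $(S_j)$.

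Let $A_1,\dots,A_l$ be apartments, and fix a split norm $\beta$. By (ii), the $A_i$ are covered by finitely many apartments $A'_j$ containing $\beta$. The union $N_0=\bigcup E(A'_j)$ is contractible. Put $N_i=N_{i-1}\cup E(A_i)$. By (i), $N_{i-1}\cap E(A_i)$ is equivalent to the nerve of a finite cover of $\rr^n$ by closed convex sets. This nerve is contractible by the nerve theorem. So all the $N_i$ are contractible. Every finite subcomplex of $\mathcal B(W)$ lies in some $N_l$ of this form.
\end{proof}

Let $\ce_q$ be the category of finite-dimensional $F$-spaces with $q+1$ norms in a common apartment. Its morphisms are the linear maps that increase none of the norms. Then $\ce_\bullet$ is a simplicial $\OO$-linear additive category, augmented to $F$-spaces, and every object is a direct sum of lines. The line $F$ with all norms equal to $|\cdot|$ gives a functor from free $\OO$-modules to $\ce_\bullet$.

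Let $\cd_q\subset\ce_q$ be the subcategory whose objects are the lines, with all morphisms between isomorphic lines and only zero morphisms between the others. The $\cd_q$ form a simplicial subcategory.

\begin{lem}\label{ltile}
Let $A$ be a flat commutative $\OO$-algebra, and put $A_k=A/\mm A$. Then the square
\[
\begin{array}{ccc}
KH(A)&\longrightarrow&KH(\ce_q\otimes A)\\
\downarrow&&\downarrow\\
KH(A_k)&\longrightarrow&KH(\ce_q\otimes A_k)
\end{array}
\]
is cartesian, and $KH(\cd_q\otimes A_k)\simeq KH(\ce_q\otimes A_k)$.
\end{lem}
\begin{proof}
By passage to a filtered colimit we may replace $\ce_q$ by the ring $H=\operatorname{End}(L_1\oplus\dots\oplus L_n)\subset M_n(F)$. Here the $L_i$ are pairwise non-isomorphic lines, and $L_1$ is the standard one. The entries of $H$ are non-zero bounded $\OO$-submodules of $F$. So there are non-zero $a,b\in\mm$ with $bH\subset aM_n(\OO)\subset\mm H$.

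The ring $bH$ is an ideal in the other two. The quotients are locally nilpotent, since every element of $\mm$ is nilpotent modulo $b$. All this persists after tensoring with $A$. By Proposition \ref{pfacts}(\ref{iexc}) we get $KH(M_n(aA))\simeq KH(\mm H\otimes A)$, and likewise $KH(aA)\simeq KH(\mm A)$. By matrix invariance, the corner embedding induces an equivalence $KH(\mm A)\simeq KH(\mm H\otimes A)$. These are the vertical fibres of the square.

For $i\ne j$ every composite $L_i\to L_j\to L_i$ lies in $\mm$. Hence the off-diagonal entries form a nilpotent ideal of $H/\mm H$, complementary to the diagonal $k^n$. This gives the second assertion.
\end{proof}

\begin{rema}\label{rloc}
The isomorphism classes of lines form the simplicial set $B=\rr_{>0}^{\bullet+1}/\Gamma$, which is a $K(\Gamma,1)$. Each class spans a subcategory of $\cd_q$ equivalent to the ring $\OO$, and simplicial operators induce equivalences between these subcategories. So $|KH(\cd_\bullet\otimes k)|$ is the colimit of a local system on $B$ with fibre $K(k)$. The same holds for $\h$ in place of $KH$.

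Moreover, $B$ is the filtered colimit of the $B_0=\rr_{>0}^{\bullet+1}/\Gamma_0$ over finitely generated $\Gamma_0\subset\Gamma$, and $B_0$ is equivalent to a torus of dimension $\operatorname{rk}\Gamma_0$. A lift of $\Gamma_0$ to a subgroup of $F^\times$ gives a map from $B_0$ to the simplicial groupoid of lines. This trivializes the local system over $B_0$.
\end{rema}

\begin{pr}\label{pval}
For every smooth $\OO$-algebra $A$ the augmentation $|KH(\ce_\bullet\otimes A)|\to KH(A\otimes F)$ is an equivalence.
\end{pr}
\begin{proof}
\emph{Step 1. Let $\OO$ be henselian and $A=\OO$.} Write $K^\oplus(\ce_q)$ for the group completion of the groupoid of objects of $\ce_q$, and consider
\[
M^\oplus=|K^\oplus(\ce_\bullet)|\xrightarrow{\ u\ }M=|KH(\ce_\bullet)|\longrightarrow K(F).
\]
The realization of these groupoids is $\coprod_n|\mathcal B(F^n)|_{hGL_n(F)}$, which is $\coprod_nBGL_n(F)$ by Lemma \ref{lbuild}. Group completion commutes with realization, so the composite is an equivalence. Thus $u$ has a retraction, and we must show that it is invertible.

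Let $p=\operatorname{char}k$. In this paragraph and the next, homotopy groups have coefficients in $\z/p$ if $p>0$, and in $\z$ if $p=0$. The map $\pi_*K(\OO)\to\pi_*K(k)$ is onto. For $p=0$ this holds because $\OO$ contains a coefficient field. For $p>0$ it holds because the target is generated by symbols \cite{GL}.

Put $N=|KH(\ce_\bullet\otimes k)|$. By Lemma \ref{ltile} and Remark \ref{rloc}, every element of $\pi_*N$ comes from some $K(k)\otimes(B_0)_+$. A torus is stably a wedge of spheres, so the element lifts to $K(\OO)\otimes(B_0)_+$. Tensoring lines with free $\OO$-modules maps this spectrum to $M^\oplus$. Hence $\pi_*M^\oplus\to\pi_*N$ is onto. By Lemma \ref{ltile}, the fibre of $M\to N$ maps to $M$ through $K(\OO)$, and so through $M^\oplus$. Therefore $u$ is onto on $\pi_*$. So $u$ is an equivalence if $p=0$, and an equivalence modulo $p$ if $p>0$.

It remains to invert $p>0$. Let $H$ be as in the proof of Lemma \ref{ltile}. The ring $H[1/p]$ is $0$ or $M_n(F)$, so $K(H)[1/p]\simeq KH(H)[1/p]$ by Proposition \ref{pfacts}(\ref{iloc}). The spectrum $KH(H)$ is connective, being an extension of $K(k)^{n-1}$ by $K(\OO)$. Since $H$ is semiperfect, its finitely generated projective modules correspond to direct sums of the $L_i$. Hence $K^\oplus(\ce_q)[1/p]\simeq KH(\ce_q)[1/p]$ for all $q$, and $u[1/p]$ is an equivalence too.

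\emph{Step 2. The general case.} The cones $C(A)$ of the augmentation define an $\af^1$-invariant Nisnevich sheaf of spectra on smooth $\OO$-schemes. It vanishes on $F$-schemes, because $\ce_q\otimes F$ is the category of $F$-spaces. By the localization theorem (\cite[Theorem 3.2.21]{MV}, \cite[Appendix C]{Hoy14}), we have $C(A)=C_0(A_k)$ for an $\af^1$-invariant Nisnevich sheaf $C_0$ on smooth $k$-schemes. The homotopy groups of such a sheaf at a local ring inject into those at its fraction field \cite{CHK,HK}. So it suffices to show that the generic stalks of $C_0$ vanish.

Smooth $k$-schemes lift to $\OO$ locally. So a generic stalk has the form $C(\OO')$, where $\OO'$ is the henselization of a smooth $A$ at a generic point of $\spe A_k$. The ring $\OO'$ is local and ind-\'etale over a Gauss valuation ring. Hence it is a valuation ring with value group $\Gamma$. It follows that $\ce_q\otimes\OO'$ is equivalent to the category $\ce_q$ of its fraction field. Thus $C(\OO')=0$ by Step 1.
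\end{proof}

\begin{coro}\label{cval}
Let $\spe\OO\to X$ be a morphism, and let $\rho=\dim_\q\Gamma\otimes\q$ be finite. Then the cone of $\h(\OO)\to\h(F)$ is obtained from the objects $\h(k)[m]$, $0\le m\le\rho$, by extensions and filtered colimits.
\end{coro}
\begin{proof}
By Proposition \ref{pval} and Lemma \ref{ltile}, it is the cone of $\h(k)\to|\h(\cd_\bullet\otimes k)|$. Apply Remark \ref{rloc} and the cell decompositions of tori, and note that $\rho\ge1$.
\end{proof}

\subsection{An application to direct images}\label{sfin}

Let $\ca_d\subset\pp_{\le d}$ be the envelope of the objects $\h(P)[m]$, where $P$ is proper over $X$ and $\dim P+\max(m,0)\le d$. It is closed under $[-1]$. For $\rho\ge0$ and $m\le\rho$ we have $\ca_{d-\rho}[m]\subset\ca_d$.

\begin{theo}\label{tup}
Let $X$ be a noetherian scheme of finite dimension. Let $f\colon Y\to X$ be an open subscheme of a proper $X$-scheme $\overline Y$ of dimension $\le\bar d$. Then $f_*(\oo_Y)\in\widehat\ca_{\bar d}$. In particular, with integral coefficients, $f_*(\oo_Y)$ is a filtered colimit of compact objects of weights $\le\bar d$.
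\end{theo}
\begin{proof}
We use induction on $\bar d$, and apply Corollary \ref{cind} throughout. By descent for closed covers we may assume that $\overline Y$ is integral and $Y\ne\emptyset$.

Let $\overline Y{}'$ run through $\Bl(\overline Y)$, and let $Y'$ be the preimage of $Y$. By Proposition \ref{pfacts}(\ref{icdh}) and the inductive hypothesis, the fibre of $\h(Y)\to\inli\h(Y')$ lies in $\widehat\ca_{\bar d-1}$. Also $\inli\h(\overline Y{}')\in\widehat\ca_{\bar d}$. So it suffices to treat the cone of $\inli\h(\overline Y{}')\to\inli\h(Y')$.

The Riemann--Zariski space $\varprojlim\overline Y{}'$ is spectral of dimension $\le\bar d$. Its points are the valuation rings $R$ of the function field of $\overline Y$ that have a centre on $\overline Y$. A quasi-compact open subset of it is the preimage of an open $\Omega'\subset\overline Y{}'$ for all large $\overline Y{}'$. Assign to it the object
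\[
\inli\co\bigl(\h(\Omega')\to\h(\Omega'\cap Y')\bigr).
\]
This is a sheaf, and our cone is its object of global sections. The stalk at $R$ is the cone of $\h(R)\to\h(\spe R\times_{\overline Y}Y)$. We must show that it lies in $\widehat\ca_{\bar d}$.

The ring $R$ has finite rank, and $\spe R\times_{\overline Y}Y$ is the spectrum of a localization of $R$ at a prime. So the stalk is a successive extension of cones of $\h(R_{\mathfrak p})\to\h(R_{\mathfrak q})$, for consecutive primes $\mathfrak q\subsetneq\mathfrak p$. These two rings share the ideal $\mathfrak qR_{\mathfrak q}$. By excision such a cone is that of $\h(\OO)\to\h(F)$, where $\OO=R_{\mathfrak p}/\mathfrak qR_{\mathfrak p}$ has rank one. Let $k$ and $\rho\ge1$ be the residue field and the rational rank of $\OO$. By Corollary \ref{cval}, it remains to show that $\h(k)\in\widehat\ca_{\bar d-\rho}$.

Let $y\in\overline Y$ be the centre of $R_{\mathfrak p}$. Abhyankar's inequality gives
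\[
\rho+\operatorname{tr.deg}(k/k(y))\le\dim\OO_{\overline Y,y}\le\bar d-\dim\bar y .
\]
A finitely generated subextension $k_1$ of $k/k(y)$ is the function field of an integral scheme $P$ that is proper over $\bar y$. By the dimension inequality,
\[
\dim P\le\dim\bar y+\operatorname{tr.deg}(k_1/k(y))\le\bar d-\rho .
\]
The object $\h(k_1)$ is the filtered colimit of $\h(P_0)$ over the non-empty affine open $P_0\subset P$. So it lies in $\widehat\ca_{\bar d-\rho}$ by the inductive hypothesis, and so does $\h(k)=\inli\h(k_1)$.
\end{proof}

\begin{rema}
1. The bound is sharp. For $Y=\gm^d$ over a field, $f_*(\oo_Y)$ has the summand $\oo[d]$, which receives no non-zero morphisms from $\pp_{\le d-1}$.

2. Under the hypotheses of \cite{BL}, $f_*(\oo_Y)$ becomes compact once the primes are inverted. It is then a retract of the image of an object of $\ca_{\bar d}$, and we recover the upper bound in \cite[Theorem 3.3.1(I.3)]{BL}.
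\end{rema}

\end{document}
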